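\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\TP}{{\rm TrPic}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\add}{{\rm add}\,}
\newcommand{\per}{{\rm per}\,}
\newcommand{\cone}{{\rm cone}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Kb}{\mathcal{K}^{\rm b}}
\newcommand{\td}{\widetilde}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}
\title{Derived Picard groups of blocks with quaternion defect groups}
\author{Claude}
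\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the derived Picard group of every block with generalised quaternion defect groups over an algebraically closed field of characteristic $2$, modulo its normal subgroup of Morita autoequivalences fixing all simple modules. For two simple modules the quotient is $F_2\times C_\infty$. For three simple modules it is a split finite extension of $\BB(\td C_2)\times C_\infty$, where $\BB(\td C_2)$ is the affine braid group of type $\td C_2$.
\end{abstract}

\section{Introduction}

The standard autoequivalences of the derived category of an algebra $A$, taken up to isomorphism, form the derived Picard group $\TP(A)$. For a block of a finite group it measures how far a derived equivalence with another block is from being unique. It contains the subgroup $\Pic_0(A)$ of Morita autoequivalences fixing every simple module. This subgroup consists of outer automorphisms of the basic algebra, so the problem is to describe what lies beyond it.

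The answer is known for local algebras \cite{RZ,Ye} and for hereditary algebras \cite{MY}. For blocks with cyclic defect groups the appearance of braid groups was discovered by Rouquier and Zimmermann \cite{RZ}.

Much less is known for blocks with generalised quaternion defect groups. Erdmann \cite{Er} described their basic algebras, and Holm \cite{Ho1,Ho2} gave normal forms up to derived equivalence. Eisele, Janssens and Raedschelders \cite{EJR} classified their two-term tilting complexes. The closest result to ours is due to Eisele \cite{Ei}. He showed that the subgroup of $\TP$ acting trivially on the centre does not depend on the block when there are three simple modules, and left the case of two simple modules open. To our knowledge, the group has not been computed in either case.

Our model is the work of August \cite{Au} and August--Wemyss \cite{AW} on contraction algebras of threefold flops, whose tilting theory is controlled by a hyperplane arrangement. We have no threefold, and we replace it by a triangulated category supplied by a theorem of Jasso and Muro \cite{JM}. The comparison of tilting mutation with exchange triangles goes back to Dugas \cite{Du}. Iterated mutation of periodic algebras has also been studied by Skowyrski \cite{Sk}.

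The paper has the following structure. Sections \ref{tc} and \ref{mut} contain the facts on tilting complexes that we use, and Section \ref{sg} defines the groups in the answer. In Section \ref{mr} we prove the main result.

\begin{theorem*}
Let $B$ be a block of a finite group over an algebraically closed field of characteristic $2$. Suppose that $B$ has generalised quaternion defect groups of order $2^n$ and $l$ simple modules. Then $\Pic_0(B)$ is normal in $\TP(B)$, and the quotient is isomorphic to

$1)$ $C_\infty$, if $l=1$;

$2)$ $F_2\times C_\infty$, if $l=2$;

$3)$ $\big(\BB(\td C_2)\rtimes C_2\big)\times C_\infty$, if $l=3$ and $n>3$;

$4)$ $\big(\BB(\td C_2)\times C_\infty\big)\rtimes S_3$, if $l=3$ and $n=3$.
\end{theorem*}

These are all the cases that occur, and the first one is known. In Sections \ref{pf}--\ref{desc} we prove a general theorem on symmetric algebras of period four. In Section \ref{leaf} we prepare the construction of some additional autoequivalences. The second part of the theorem is proved in Section \ref{l2}, and the last two parts in Section \ref{l3}. We do not give a presentation of $\Pic_0(B)$, and we do not claim that the extension by $\Pic_0(B)$ splits.

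\section{Preliminaries}

\subsection{Tilting complexes and the derived Picard group}\label{tc}

The field $\kk$ is algebraically closed. Algebras are finite dimensional, connected and, unless they are blocks, basic. Modules are right modules and paths are composed from left to right. We put $P_i=e_iA$ and denote its top by $S_i$. We identify $\Hom(P_j,P_i)$ with $e_iAe_j$, so that composition becomes multiplication. The bounded homotopy category of finitely generated projective modules is denoted by $\Kb A$.

From now on $A$ is symmetric, so its silting complexes are tilting. All tilting complexes are taken basic and up to isomorphism. We use two theorems of Rickard \cite{Ri}. First, the endomorphism algebra of a tilting complex $T$ is symmetric. Second, an isomorphism $A'\cong\End(T)$ yields a standard equivalence $\Kb A'\to\Kb A$ that sends the indecomposable projective modules to the corresponding summands of $T$.

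An element $F\in\TP(A)$ lies in $\Pic_0(A)$ if and only if $F(P_i)\cong P_i$ for all $i$ \cite[Proposition 2.3]{RZ}. Let $V=K_0(\Kb A)\otimes\mathbb R$. It carries the symmetric Euler form $\chi$, whose Gram matrix in the basis $[P_i]$ is the Cartan matrix. We write $g_F$ for the action of $F$ on $V$ and put
$$\Gamma=\{g_F\mid F\in\TP(A)\}.$$
This group preserves $\chi$ and the lattice $K_0(\Kb A)$. The classes of the indecomposable summands of a tilting complex $T$ form a basis of this lattice \cite{AI}. Let $C(T)\subset V$ be the closed cone that they span.

We say that $A$ \emph{has period four} if it is not simple and $\Omega^4_{A^{\rm op}\otimes A}(A)\cong A$. This property is a derived invariant \cite{ES2}. It implies $\Omega^4M\cong M$ for every module $M$ without projective summands.

\subsection{Mutation}\label{mut}

We write $T\ge U$ if $\Hom(T,U[r])=0$ for all $r>0$. Let $T=\bigoplus T_i$ be a tilting complex, let $J$ be a set of indices and put $T_J=\bigoplus_{j\in J}T_j$. The left mutation $\mu_J^+T$ is obtained by replacing $T_J$ with the cone of its minimal left $\add(T/T_J)$-approximation. The right mutation $\mu_J^-T$ is defined dually. They are mutually inverse operations on tilting complexes, and $T\ge\mu_J^+T\ge T[1]$ \cite{AI}. Unless a set is indicated, mutations are taken at a single summand.

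Put $\II(T)=\{U\mid T\ge U\ge T[1]\}$. We need the following facts.
\begin{enumerate}
\item[(M1)] For $U\in\II(T)$ and any $j$, exactly one of $\mu_j^\pm U$ lies in $\II(T)$. A nonempty finite subset of $\II(T)$ closed under these mutations is all of $\II(T)$ \cite{AIR}.
\item[(M2)] The cones $C(U)$, $U\in\II(T)$, have pairwise disjoint interiors, and they cover $V$ if $\II(T)$ is finite \cite{DIJ}. A hyperplane spanned by a facet of $C(T)$ meets none of these interiors \cite[Proposition 2.5]{AIR}.
\item[(M3)] Suppose that $\II(T)$ is finite for every $T$ obtained from $A$ by left mutations. Then all intervals in the poset of tilting complexes are finite, and whenever $T\ge U$ there is a chain of left mutations from $T$ to $U$ \cite{Ai,AM}.
\end{enumerate}

The next two lemmas are standard. We include their short proofs.

\begin{Lemma}\label{meet}
Let $T\ge U$. Then $\mu_J^+T\ge U$ if and only if $\mu_j^+T\ge U$ for all $j\in J$.
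\end{Lemma}
\begin{proof}
We may assume that $T=A$. Let $P_J\to E$ be the approximation. The relation $\mu_J^+A\ge U$ means that $\Hom(E,H^0U)\to\Hom(P_J,H^0U)$ is surjective. This holds if the projective cover of $H^0U$ lies in $\add(A/P_J)$. It fails otherwise, since $\Hom(E,S_j)=0$ for $j\in J$. So the condition says that no $S_j$ with $j\in J$ occurs in the top of $H^0U$.
\end{proof}

\begin{Lemma}\label{side}
Suppose that $U$ and $U'=\mu_j^+U$ lie in $\II(T)$. Then $C(T)$ and $C(U)$ lie on the same side of the hyperplane spanned by the $[U_i]$ with $i\ne j$.
\end{Lemma}
\begin{proof}
We may assume that $T=A$. Let $S$ be the object of the derived category corresponding to the $j$-th simple $\End(U)$-module. Then $\Hom(U,S[r])=0$ for $r\ne0$ and $\Hom(U',S[r])=0$ for $r\ne1$.

There is a triangle $A\to U^0\to U^1\to A[1]$ with $U^0,U^1\in\add U$. Hence $H^rS=0$ for $r\notin\{-1,0\}$. The analogous triangle for $U'$ gives $H^rS=0$ for $r\notin\{0,1\}$. Thus $S$ is a module. The linear form $\chi(-,S)$ is therefore nonnegative on $C(A)$. It takes the value $1$ at $[U_j]$ and vanishes at the other $[U_i]$.
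\end{proof}

\subsection{Some groups}\label{sg}

We denote by $C_r$ the cyclic group of order $r$ and by $F_2$ the free group of rank two. The group $\BB(\td C_2)$ has generators $s_0,s_1,s_2$ and relations
$$s_0s_2=s_2s_0,\qquad (s_0s_1)^2=(s_1s_0)^2,\qquad (s_1s_2)^2=(s_2s_1)^2.$$
It is the fundamental group of the space ${\rm Conf}_2$ of unordered pairs of distinct points in $\CC\setminus\{0,1\}$ \cite{Al}. At the base point $\{1/3,2/3\}$, the generator $s_1$ is the half twist. The generators $s_0$ and $s_2$ move the nearest point around $0$ and $1$ respectively. The rotation $t\mapsto1-t$ exchanges $s_0$ with $s_2$ and fixes $s_1$. This defines $\BB(\td C_2)\rtimes C_2$.

Let $Y$ be the space of quadratic polynomials with two distinct roots in $\CC\setminus\{0,1\}$. Then
$$Y\cong{\rm Conf}_2\times\CC^*,\qquad \pi_1(Y)\cong\BB(\td C_2)\times C_\infty.$$
The group $S_3$ acts on $Y$ by permuting $q(0)$, $q(1)$ and the leading coefficient of $q$. It fixes $t^2-t+1$, and this defines $(\BB(\td C_2)\times C_\infty)\rtimes S_3$.

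Let $\HH$ be a finite arrangement of linear hyperplanes in $V$, and let $X$ be the complement of its complexification. Consider the fundamental groupoid of $X$ whose objects are the real chambers. For adjacent chambers $C,C'$ there is an \emph{arrow} $C\to C'$ that passes their common wall by a positive half turn. A composite of arrows is a \emph{minimal gallery} if it crosses no hyperplane twice. By Deligne and Salvetti \cite{De,Sa}, the arrows generate the groupoid, and the defining relations identify minimal galleries with the same ends.

Fix a chamber $C_0$ and a finite group $\Gamma\subset{\rm GL}(V)$ preserving $\HH$. Let $\BB(\HH,\Gamma)$ be the group of pairs $(g,p)$, where $g\in\Gamma$ and $p:C_0\to gC_0$ is a morphism of the groupoid, with the product
$$(g,p)(g',p')=(gg',g(p')\circ p).$$
This is the orbifold fundamental group of $X/\Gamma$. If a normal subgroup $N\subset\Gamma$ acts freely on $X$ and $\Gamma/N$ fixes a point of $X/N$, then
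\begin{equation}\label{orb}
\BB(\HH,\Gamma)\cong\pi_1(X/N)\rtimes\Gamma/N.
\end{equation}

\section{Main result}\label{mr}

\begin{theorem}\label{main}
Let ${\rm char}\,\kk=2$, and let $B$ be a block with generalised quaternion defect groups of order $2^n$ and $l$ simple modules. Then $\Pic_0(B)$ is normal in $\TP(B)$. The quotient $\TP(B)/\Pic_0(B)$ is isomorphic to

$1)$ $C_\infty$, if $l=1$;

$2)$ $F_2\times C_\infty$, if $l=2$;

$3)$ $\big(\BB(\td C_2)\rtimes C_2\big)\times C_\infty$, if $l=3$ and $n>3$;

$4)$ $\big(\BB(\td C_2)\times C_\infty\big)\rtimes S_3$, if $l=3$ and $n=3$.
\end{theorem}

If $l=1$, the basic algebra of $B$ is local, and the first part follows from \cite{RZ,Ye}. We derive the other parts from the following theorem, which holds in any characteristic.

\begin{theorem}\label{gen}
Let $A$ be a symmetric algebra of period four with at least two simple modules. Suppose that its Cartan matrix is nonsingular and that $\II(A)$ is finite. Then the cones $C(T)$ are the closed chambers of a finite simplicial arrangement $\HH$, the group $\Gamma$ is finite, and there is an exact sequence
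$$1\to\Pic_0(A)\to\TP(A)\to\BB(\HH,\Gamma)\to1.$$
\end{theorem}

Let $B$ be as in Theorem \ref{main} with $l\ge2$, and let $A$ be a basic algebra derived equivalent to $B$. Then $A$ is of quaternion type \cite{Er,Ho2}. It has period four \cite{ES1} and a nonsingular Cartan matrix, and $\II(A)$ is finite \cite{EJR}. So Theorem \ref{gen} applies. A standard equivalence identifies the pairs $(\HH,\Gamma)$ of two such algebras. Hence we may compute $\BB(\HH,\Gamma)$ using any convenient $A$.

In Sections \ref{pf}--\ref{desc} the algebra $A$ is as in Theorem \ref{gen}.

\subsection{Left and right mutations}\label{pf}

Fix a vertex $i$. Put $e=1-e_i$ and $\bar A=A/AeA$. The algebra $\bar A$ is local, and the $\bar A$-modules form a subcategory of $A$-modules closed under extensions.

\begin{Lemma}\label{four}
There is an exact sequence
\begin{equation}\label{seq}
0\to\bar A\to P_i\xrightarrow{f}E^0\to E^1\xrightarrow{f'}P_i\to\bar A\to0,
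\end{equation}
which is the beginning of a minimal projective resolution of $\bar A$. Here $f$ is a minimal left $\add eA$-approximation and $f'$ is a minimal right one. Moreover, $E^0\cong E^1$.
\end{Lemma}
\begin{proof}
Let $Z$ be the largest submodule of $P_i$ all of whose composition factors are $S_i$. It is the indecomposable injective $\bar A$-module, so $\Ext^1_A(S_i,Z)=0$. Since $A$ is connected and symmetric with at least two vertices, $Z\ne P_i$. Auslander--Reiten duality and $\Omega^3Z\cong\Omega^{-1}Z$ give
$$\Ext^2_A(Z,S_i)\cong D\underline{\Hom}(S_i,\Omega^3Z)\cong D\Ext^1_A(S_i,Z)=0.$$
Let $N$ be the kernel of a projective cover $\bar A^r\to Z$ over $\bar A$. Since $\Ext^1_A(\bar A,S_i)=0$, we obtain $\Ext^1_A(N,S_i)=0$. Thus $N$ is a free $\bar A$-module contained in the radical of $\bar A^r$. Comparing Loewy lengths shows that $N=0$. Hence $Z\cong\bar A$.

As $\Omega^4Z\cong Z$, the first four terms of the minimal projective resolution of $Z$ also begin its minimal injective coresolution. This gives \eqref{seq}, with $E^0$ the injective hull of $P_i/Z$ and $E^1$ the projective cover of $e_iAeA$. Neither the socle of $P_i/Z$ nor the top of $e_iAeA$ contains $S_i$, so $E^0,E^1\in\add eA$.

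Every map $P_i\to P_j$ with $j\ne i$ kills $Z$, and so factors through $f$. Every map $P_j\to P_i$ has its image in $e_iAeA$, and so factors through $f'$. Finally, \eqref{seq} shows that $E^0$ and $E^1$ have the same composition factors. They are isomorphic because the Cartan matrix is nonsingular.
\end{proof}

\begin{prop}\label{lr}
For every tilting complex $T$ and every $i$ there is $F\in\TP(A)$ with $g_F=1$ and $F(\mu_i^+T)\cong\mu_i^-T$.
\end{prop}
\begin{proof}
The finiteness of $\II(A)$ is not used in this proof, and the other hypotheses are derived invariant. So we may assume that $T=A$. By Lemma \ref{four},
$$\mu_i^+A=eA\oplus\cone(f),\qquad\mu_i^-A=eA\oplus\cone(f')[-1],$$
and the two new summands have the same class. By Rickard's theorem it suffices to find an isomorphism between the endomorphism algebras that matches the summands.

We apply \cite[Theorem A]{JM} with $d=2$ to the algebra $A$ and the bimodule $A\cong\Omega^4_{A^{\rm op}\otimes A}(A)$. It gives a dg algebra $\RR$ such that $H^0\RR=A$, $H^{-2}\RR\cong A$ as a bimodule, and $\RR$ is a $2\mathbb Z$-cluster tilting object of the perfect derived category $\per\RR$. We use these consequences:
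\begin{itemize}
\item $\RR$ has no odd cohomology, and $H^0$ identifies $\add\RR$ with the category of finitely generated projective $A$-modules;
\item $H^{r+2}M\cong H^rM$ as $A$-modules for every $M\in\per\RR$;
\item every $M\in\per\RR$ fits into a triangle $M\to G^0\to G^1\to M[1]$ with $G^0,G^1\in\add\RR$.
\end{itemize}

Regard $f$ and $f'$ as morphisms in $\add\RR$, and let $M$ be the cone of $f$ in $\per\RR$. Then $H^0M={\rm Coker}\,f$ and $H^1M\cong H^{-1}M\cong\bar A$. Choose a triangle as above in which $G^0\to G^1$ is radical. Its cohomology sequence is
$$0\to{\rm Coker}\,f\to H^0G^0\to H^0G^1\to\bar A\to0.$$
The module ${\rm Coker}\,f\cong\Omega^2\bar A$ has no projective summands. So this is a minimal projective presentation of $\bar A$, and $G^0\to G^1$ is isomorphic to $f'$. Therefore
\begin{equation}\label{exch}
\cone(f)\cong\cone(f')[-1]\quad\mbox{in }\per\RR.
\end{equation}

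Let $\Lambda=\tau_{\le0}\RR$. The maps $\RR\leftarrow\Lambda\to A$ induce functors
$$\per\RR\longleftarrow\per\Lambda\longrightarrow\Kb A.$$
We claim that both are fully faithful on cones of morphisms in $\add\Lambda$.

Let $L,L'$ be two such cones. The fibre of $\Lambda\to A$ has cohomology in degrees $\le-2$, and the cone of $\Lambda\to\RR$ has cohomology in degrees $\ge2$. The fibre, respectively the cone, of the induced map on ${\rm RHom}(L,L')$ is built from summands of the corresponding complex shifted by $-1$, $0$ and $1$. Its cohomology thus lies in degrees $\le-1$, respectively $\ge1$. In both cases the map on $H^0$ is bijective, as claimed.

Form $e\Lambda\oplus\cone(f)$ and $e\Lambda\oplus\cone(f')[-1]$ in $\per\Lambda$, where $e\Lambda$ is the summand corresponding to $eA$. The claim applies to the first object and to a shift of the second. Their images in $\Kb A$ are $\mu_i^+A$ and $\mu_i^-A$. By \eqref{exch}, their images in $\per\RR$ are isomorphic summand by summand. This gives the required isomorphism of algebras.
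\end{proof}

\subsection{The arrangement}\label{arr}

Let $K=\{F\in\TP(A)\mid g_F=1\}$.

\begin{prop}\label{fan}
All intervals in the poset of tilting complexes are finite, and any two tilting complexes are connected by mutations. Every $K$-orbit of tilting complexes meets $\II(A)$. The cones $C(T)$ are the closed chambers of a finite simplicial arrangement $\HH$.
\end{prop}
\begin{proof}
Call $T$ reachable if it is obtained from $A$ by left and right mutations. Suppose that $T=F(U)$ with $F\in K$ and $U\in\II(A)$. Then $\mu_j^\pm T=F(\mu_j^\pm U)$. By Proposition \ref{lr} and (M1), both complexes lie in the $K$-orbit of an element of $\II(A)$. By induction, this holds for every reachable complex. In particular, the cone of a reachable complex belongs to the finite set $\Sigma=\{C(U)\mid U\in\II(A)\}$.

Let $T$ be reachable. The reachable elements of $\II(T)$ have distinct cones by (M2), so they are finite in number. By (M1) they exhaust $\II(T)$. Hence (M3) applies. Every tilting complex is $\ge A[r]$ for large $r$, and so is reachable.

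For every $T$, the cones of the elements of $\II(T)$ lie in $\Sigma$ and cover $V$. Thus they are all the cones of $\Sigma$. Let $\HH$ consist of the hyperplanes spanned by facets of cones of $\Sigma$. By (M2), none of these hyperplanes meets the interior of a cone of $\Sigma$. So these cones are the closed chambers of $\HH$.
\end{proof}

The group $\Gamma$ permutes the chambers. An element fixing $C_0=C(A)$ permutes the basis $[P_i]$. Hence $\Gamma$ is finite.

\subsection{The description of $\TP(A)$}\label{desc}

To a left mutation $T\to\mu_j^+T$ we assign the arrow $C(T)\to C(\mu_j^+T)$. The left mutations of $T$ then correspond bijectively to the arrows starting at $C(T)$. Likewise, the right mutations correspond to the arrows ending at $C(T)$. The following argument is an adaptation of the one used for contraction algebras in \cite{Au}.

\begin{prop}\label{cover}
Every sequence of mutations from $A$ to $T$ defines the same morphism $p(T):C_0\to C(T)$. The map $p$ is a bijection from the set of tilting complexes to the set of morphisms of the groupoid that start at $C_0$.
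\end{prop}
\begin{proof}
We first show that two chains of left mutations from $T$ to $U$ define the same morphism. We use induction on the size of the interval between $U$ and $T$. If the chains have the same first step, the induction hypothesis applies.

Suppose that they begin with $\mu_i^+T$ and $\mu_j^+T$, where $i\ne j$. Put $W=\mu^+_{\{i,j\}}T$. Lemma \ref{meet} gives $W\ge U$ and $\mu_i^+T,\mu_j^+T\ge W$. By (M3) and the induction hypothesis, we may assume that both chains pass through $W$ and agree after it. Their initial parts lie in $\II(T)$. By Lemma \ref{side}, each step in these parts crosses a hyperplane away from $C(T)$. So they are minimal galleries with the same ends, and they define the same morphism.

Now take a closed sequence of mutations and a complex $A[r]$ below all its terms. Joining each term to $A[r]$ by a chain of left mutations shows that the sequence defines the identity. Thus $p$ is well defined.

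Conversely, every word in arrows and their inverses starting at $C(T)$ lifts uniquely to a sequence of mutations starting at $T$. By (M1) and Lemma \ref{side}, the lift of a minimal gallery stays in $\II(T)$. By (M2), its end is determined by the last chamber. So lifting respects the defining relations of the groupoid and gives an inverse of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Autoequivalences commute with mutations. Hence $p(F(T))=g_F(p(T))\circ p(F(A))$, and $F\mapsto(g_F,p(F(A)))$ is a homomorphism to $\BB(\HH,\Gamma)$. By Proposition \ref{cover}, its kernel consists of those $F$ with $g_F=1$ and $F(A)\cong A$. This is $\Pic_0(A)$.

The image maps onto $\Gamma$, so it remains to see that it contains every pair $(1,p)$. We have $p=p(T)$ for some $T$ with $C(T)=C_0$. By Proposition \ref{fan}, $T=F(U)$ with $F\in K$ and $U\in\II(A)$. Then $C(U)=C_0$, so $U=A$ and $F$ maps to $(1,p)$.
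\end{proof}

\subsection{Mutation at a leaf}\label{leaf}

From now on ${\rm char}\,\kk=2$. To determine $\Gamma$ we need autoequivalences that act on $V$ as reflections.

Let $A$ be a symmetric algebra with two distinct vertices $0$ and $1$, and put $e=1-e_1$. Suppose that we have an integer $s\ge2$ and elements $v\in e_0Ae_1$, $w\in e_1Ae_0$, $h\in e_1Ae_1$, $u\in e_0Ae_0$ such that
\begin{equation}\label{L}
vh=uv,\qquad hw=wu,\qquad wv=h^{s-1},\qquad u^2=0,\qquad eAe_1=eAv.
\end{equation}
Put $x=vw$, and assume that $ux$ spans the socle of $P_0$.

By the last condition in \eqref{L}, $\mu_1^+A=eA\oplus T_1$, where $T_1=(P_1\xrightarrow{v}P_0)$ lies in degrees $-1$ and $0$. We define three morphisms:
\begin{itemize}
\item $v^*:T_1\to P_0$ has component $x+u^{s-1}$ in degree $0$;
\item $w^*:P_0\to T_1$ is the identity in degree $0$;
\item $h^*:T_1\to T_1$ has components $(h,u)$.
\end{itemize}
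They are chain maps because $xv=vh^{s-1}=u^{s-1}v$ and $vh=uv$.

\begin{Lemma}\label{star}
In $\Kb A$ we have
$$v^*h^*=uv^*,\qquad h^*w^*=w^*u,\qquad w^*v^*=(h^*)^{s-1},\qquad v^*w^*=x+u^{s-1}.$$
Moreover, $w^*v=0$ and $w^*uv^*\ne0$.
\end{Lemma}
\begin{proof}
Since $xu=vhw=ux$, the first, second and fourth equalities hold for chain maps. The sum $w^*v^*+(h^*)^{s-1}$ has components $(wv,vw)$, so $w$ is a null-homotopy for it. The identity of $P_1$ is a null-homotopy for $w^*v$.

The map $w^*uv^*$ has components $(0,ux)$. If it were null-homotopic, there would be $t\in e_1Ae_0$ with $tv=0$ and $vt=ux$. A symmetrising form $\lambda$ would then satisfy $\lambda(ux)=\lambda(tv)=0$. This is impossible, because $ux$ spans the socle of $P_0$.
\end{proof}

\subsection{The case $l=2$}\label{l2}

Here $n\ge4$. Put $s=2^{n-2}$. By \cite{Er,Ho1}, the block is derived equivalent to $A=Q(2\mathcal B)_1^{2,s}(a,c)$ for some $a\in\kk^*$ and $c\in\kk$. Its quiver has a loop $\alpha$ at $0$, a loop $\eta$ at $1$, and arrows $\beta:0\to1$ and $\gamma:1\to0$. With $x=\beta\gamma$ and $u=\alpha x\alpha$, the relations are
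$$\gamma\beta=\eta^{s-1},\quad\beta\eta=u\beta,\quad\eta\gamma=\gamma u,\quad\alpha^2=a\,x\alpha x+c(x\alpha)^2,\quad\alpha^2\beta=\gamma\alpha^2=0.$$
The socles of $P_0$ and $P_1$ are spanned by $ux$ and $\gamma u\beta$. The Cartan matrix is $\left(\begin{smallmatrix}8&4\\4&s+2\end{smallmatrix}\right)$. Our argument works for all values of $a$ and $c$.

Define $\ve_0,\ve_1\in V$ by $[P_0]=2\ve_0$ and $[P_1]=\ve_0+\ve_1$. These vectors are orthogonal, with $\chi(\ve_0,\ve_0)=2$ and $\chi(\ve_1,\ve_1)=s$. Let $z_0,z_1$ be the corresponding coordinates.

\begin{Lemma}\label{ref2}
The reflection $\ve_1\mapsto-\ve_1$ belongs to $\Gamma$.
\end{Lemma}
\begin{proof}
The elements $v=\beta$, $w=\gamma$, $h=\eta$ and $u$ satisfy \eqref{L}. Indeed, $u^2=0$ because $\alpha^2\beta=0$, and $\beta\eta^r=u^r\beta$ gives the last condition. Since $s\ge4$, Lemma \ref{star} gives $v^*w^*=x$.

Send $\alpha,\beta,\gamma,\eta$ to $\alpha,v^*,w^*,h^*$ respectively. Then $x$ and $u$ are sent to themselves. The first three relations are preserved by Lemma \ref{star}, and the fourth is unchanged. We have $\alpha^2v^*=0$ because $\alpha^2x=0$, and $w^*\alpha^2=0$ because $\alpha^2\in vA$. So we obtain a homomorphism $\varphi:A\to\End(\mu_1^+A)$.

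This homomorphism sends the two socle elements to $ux\ne0$ and $w^*uv^*\ne0$. Hence it is injective. Since $[T_1]=\ve_0-\ve_1$, the class of $\mu_1^+A$ is the image of $[A]$ under the reflection. The reflection is an isometry, so the two algebras have equal dimensions. Thus $\varphi$ is an isomorphism, and the corresponding autoequivalence acts on $V$ as required.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
The shift acts as $-1$. So by Lemma \ref{ref2}, $\Gamma$ contains the group $N\cong C_2^2$ of all sign changes.

The left $e_1Ae_1$-module $e_1Ae_0$ is generated by $\gamma$ and $\gamma\alpha$. Its radical lies in ${\rm rad}^3A$, whereas these two elements are linearly independent modulo ${\rm rad}^3A$. Hence the minimal left $\add P_1$-approximation of $P_0$ has target $P_1^2$. The new summand of $\mu_0^+A$ therefore has class $2[P_1]-[P_0]=2\ve_1$.

The $N$-translates of $C(A)$ and $C(\mu_0^+A)$ cover $V$. Consequently $\HH$ is given by
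$$z_0z_1(z_0-z_1)(z_0+z_1)=0.$$
The primitive lattice vectors on its rays are $\pm2\ve_0$, $\pm2\ve_1$ and $\pm\ve_0\pm\ve_1$. Their norms are $8$, $4s$ and $s+2$. These numbers are distinct because $s\ge4$ is a power of $2$. So $\Gamma$ preserves both axes, and $\Gamma=N$.

The group $N$ acts freely on $X$. The map $z\mapsto(z_1^2/z_0^2,z_0^2)$ identifies $X/N$ with $(\CC\setminus\{0,1\})\times\CC^*$. Theorem \ref{gen} now gives $\TP(A)/\Pic_0(A)\cong F_2\times C_\infty$.
\end{proof}

\subsection{The case $l=3$}\label{l3}

Put $m=2^{n-2}\ge2$. By \cite{Er,Ho1}, the block is derived equivalent to $A=Q(3\mathcal A)_2^m$. Its quiver has arrows
$$\beta:1\to0,\qquad\gamma:0\to1,\qquad\delta:0\to2,\qquad\eta:2\to0.$$
Put $x=\gamma\beta$, $y=\delta\eta$, $u=(yx)^{m-1}y$ and $u'=(xy)^{m-1}x$. The relations are
$$\beta\gamma\beta=\beta u,\quad\gamma\beta\gamma=u\gamma,\quad\eta\delta\eta=\eta u',\quad\delta\eta\delta=u'\delta,\quad\beta\gamma\beta\delta=\eta\delta\eta\gamma=0.$$
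The socles of $P_0,P_1,P_2$ are spanned by $ux$, $\beta u\gamma$ and $\eta u'\delta$. The Cartan matrix is
$$\begin{pmatrix}4m&2m&2m\\2m&m+2&m\\2m&m&m+2\end{pmatrix}.$$

Write $[P_0]=2\ve_0$, $[P_1]=\ve_0+\ve_1$ and $[P_2]=\ve_0+\ve_2$. Then $\ve_0,\ve_1,\ve_2$ are orthogonal and have norms $m,2,2$. Let $z_0,z_1,z_2$ be the coordinates, and let $N\cong C_2^3$ be the group of sign changes.

\begin{Lemma}\label{ref3}
The group $\Gamma$ contains $N$ and the transposition of $\ve_1$ and $\ve_2$. If $m=2$, it also contains an element of order $3$.
\end{Lemma}
\begin{proof}
The substitution $\beta\leftrightarrow\eta$, $\gamma\leftrightarrow\delta$ is an automorphism of $A$ and gives the transposition. If $m=2$, then $A$ is derived equivalent to the block $\kk{\rm SL}_2(3)$. Tensoring with a nontrivial linear character permutes its three indecomposable projective modules cyclically. Since the shift acts as $-1$, it remains to realise the reflection $\ve_1\mapsto-\ve_1$.

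We have $\eta u=0$, since this path begins with $\eta\delta\eta\gamma$. Also $u\delta=(yx)^{m-1}u'\delta=0$, since this path contains $\beta\gamma\beta\delta$. In particular, $u^2=0$. So \eqref{L} holds with $v=\gamma$, $w=\beta$, $h=\beta\gamma$ and $s=2$.

Send $\gamma,\beta,\delta,\eta$ to $v^*,w^*,\delta,\eta$ respectively. Then $x$ goes to $x^*=x+u$, and
$$x^*\delta=x\delta,\qquad\eta x^*=\eta x.$$
Every occurrence of $x$ in $u$ or $u'$ is adjacent to $\delta$ or $\eta$. Hence $u$ and $u'$ are sent to themselves, and the third and fourth relations are preserved. The first two are preserved by Lemma \ref{star}, as $h^*=w^*v^*$. For the last two we compute
$$w^*v^*w^*\delta=w^*u\delta=0,\qquad\eta\delta\eta(x+u)=0.$$

We obtain a homomorphism $A\to\End(\mu_1^+A)$. It sends the socle elements to $ux$, $w^*uv^*$ and $\eta u'\delta$, which are all nonzero. As in Lemma \ref{ref2}, it is an isomorphism, and it gives the required reflection.
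\end{proof}

\begin{Lemma}\label{seven}
The arrangement $\HH$ consists of the three planes $z_i=0$ and the four planes $z_0\pm z_1\pm z_2=0$.
\end{Lemma}
\begin{proof}
The minimal left $\add(P_1\oplus P_2)$-approximation of $P_0$ is the map to $P_1\oplus P_2$ with components $\beta$ and $\eta$. Thus we have two chambers, spanned by
$$2\ve_0,\ \ve_0+\ve_1,\ \ve_0+\ve_2\qquad\mbox{and}\qquad\ve_1+\ve_2,\ \ve_0+\ve_1,\ \ve_0+\ve_2.$$
Their walls, together with their $N$-translates, give all the listed planes except $z_0=0$.

Let $a_0z_0+a_1z_1+a_2z_2=0$ be a plane of $\HH$. Using $N$, we may assume that all $a_i\ge0$. The linear form does not change sign on the chambers spanned by the triples
$$(2\ve_0,\ \ve_0+\ve_1,\ \ve_0-\ve_2),\qquad(2\ve_0,\ \ve_0-\ve_1,\ \ve_0-\ve_2),$$
$$(-\ve_1-\ve_2,\ \ve_0-\ve_1,\ \ve_0-\ve_2).$$
If $a_0=0$, the first triple gives $a_1a_2=0$. If $a_0>0$, the second gives $a_0\ge a_1,a_2$. The third then gives $a_1=a_2=0$ or $a_0=a_1=a_2$. So $\HH$ contains no planes outside the list.

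Suppose that $z_0=0$ is not in $\HH$. Then the primitive vectors $\ve_1+\ve_0$, $\ve_1-\ve_0$ and $\ve_1+\ve_2$ span a chamber. They are therefore the classes of the summands of a tilting complex, and
$$2-m=\chi(\ve_1+\ve_0,\ve_1-\ve_0)\ge0.$$
So $m=2$. In this case $z_1=0$ and $z_2=0$ form the only orthogonal pair among the six planes. The group $\Gamma$ preserves this pair, so it lies in a group of order $16$. This contradicts Lemma \ref{ref3}.
\end{proof}

\begin{proof}[Proof of parts 3 and 4 of Theorem \ref{main}]
Each coordinate plane meets the other planes of $\HH$ in four lines. Each of the remaining planes meets the others in three lines. Hence $\Gamma$ permutes the coordinate axes, and so it permutes their primitive lattice vectors $\pm2\ve_i$. These have norms $4m,8,8$. Together with Lemma \ref{ref3}, this gives
$$\Gamma=N\rtimes C_2\quad\mbox{if }m>2,\qquad\Gamma=N\rtimes S_3\quad\mbox{if }m=2.$$

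The group $N$ acts freely on $X$. To a point $z$ we assign the polynomial
$$q_z(t)=z_0^2t^2+(z_2^2-z_0^2-z_1^2)t+z_1^2.$$
Then $q_z(0)=z_1^2$ and $q_z(1)=z_2^2$. The discriminant of $q_z$ is the product of the four forms $z_0\pm z_1\pm z_2$. By Lemma \ref{seven}, the map $z\mapsto q_z$ identifies $X/N$ with the space $Y$ of Section \ref{sg}. Permutations of the coordinates induce the action of $S_3$ defined there. Thus part 4 follows from Theorem \ref{gen} and \eqref{orb}.

The transposition of $z_1$ and $z_2$ sends $q(t)$ to $q(1-t)$. It acts trivially on the factor $\CC^*$ of $Y$, and by the rotation $t\mapsto1-t$ on ${\rm Conf}_2$. So for $m>2$ the same argument gives $(\BB(\td C_2)\rtimes C_2)\times C_\infty$. This proves part 3.
\end{proof}

\end{document}
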